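# Quasi-finite H-spaces, associativity at the prime 2, and parallelizable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-finite loop spaces are homotopy equivalent to closed parallelizable manifolds. We extend this theorem to H-spaces. No hypothesis is needed at odd primes. At the prime 2, homotopy associativity can replace the loop structure when the fundamental group has no 2-torsion. In particular, every simply connected homotopy associative finite H-space is homotopy equivalent to a closed smooth parallelizable manifold.

## 1. Introduction

Spaces have CW type and H-spaces are connected. A space is *quasi-finite* if its total integral homology is finitely generated. An old question asks whether every quasi-finite H-space is homotopy equivalent to a closed smooth manifold.

### Previous results

- Browder showed that a simply connected finite H-space is homotopy equivalent to a closed topological manifold. The manifold can be taken smooth if the dimension is not 2 mod 4 (see [B1, BS, B4]).
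- Pedersen [P1] treated H-spaces admitting certain fibrations, including those in the genus of a Lie group.
- Cappell and Weinberger [CW] obtained topological manifolds from finite H-spaces with restricted fundamental groups, for example odd $p$-groups.
- Notbohm [N] proved that quasi-finite loop spaces are finite. Kitchloo and Notbohm [KN] obtained stably parallelizable manifolds for them.
- The strongest result I know is due to Bauer, Kitchloo, Notbohm and Pedersen [BKNP]: *every quasi-finite loop space is homotopy equivalent to a closed smooth parallelizable manifold.*

The proofs in [KN, BKNP] use a classifying space at every prime. For general H-spaces, even the vanishing of Wall's finiteness obstruction is listed as a conjecture in [P2].

### New results

Call $\Gamma$ *admissible* if it is a simply connected, 2-local, homotopy associative H-space whose total $\mathbb Z_{(2)}$-homology is finitely generated.

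**Theorem A.** *Let $X$ be a quasi-finite H-space. Suppose there is a homotopy equivalence of spaces*
$$X^\wedge_2\simeq P\times\big(\Gamma\times (S^7)^a\times(\mathbb{RP}^7)^b\big)^\wedge_2,$$
*where $P$ is a connected 2-compact group, $\Gamma$ is admissible, and $a,b\ge0$. Then $X$ is homotopy equivalent to a closed smooth parallelizable manifold.*

Any factor may be trivial, and the equivalence need not respect multiplications.

**Corollary.** *A quasi-finite H-space $X$ is homotopy equivalent to a closed smooth parallelizable manifold in each of the following cases.*

1. *$X^\wedge_2$ is a loop space. Here $\pi_1X$ is arbitrary.*
2. *$X_{(2)}$ admits a homotopy associative multiplication and $\pi_1X$ has no 2-torsion.*

For case 2, take $P$ to be a completed torus and $\Gamma$ the universal cover of $X_{(2)}$.

Case 1 contains the theorems of [KN] and [BKNP] and removes their hypothesis at all odd primes. Case 2 needs no classifying space at any prime. It removes Browder's exception in dimensions 2 mod 4 for homotopy associative H-spaces.

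We also obtain a result without homotopy associativity.

**Theorem B.** *Let $X$ be a quasi-finite H-space whose fundamental group has no 2-torsion. Suppose the first nonzero rational homotopy group of $\widetilde X$ has degree 3 mod 4; this is automatic if $H_*(\widetilde X;\mathbb F_2)$ is associative. Then $X$ is homotopy equivalent to a closed PL manifold, and in particular is finite. The manifold can be taken smooth and parallelizable if the formal dimension of $\widetilde X$ is not 2 mod 4.*

The general question is not settled here. For example, homotopy associative H-spaces with 2-torsion in $\pi_1$ are covered only when they satisfy the hypothesis of Theorem A.

There are three main steps. Section 3 replaces the $S^3$-subgroups of [P1, KN, BKNP], at odd primes, by a chain-level splitting that needs no associativity. Section 4 shows that homotopy associativity kills the Kervaire obstruction. Section 5 transports manifold structures along 2-local equivalences, in the spirit of the localization methods of [CW]. The theorem of [BKNP] is used once, for loop spaces in the genus of a Lie group.

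## 2. Conventions and quoted results

A quasi-finite H-space is homotopy equivalent to the product of a torus and a quasi-finite H-space with finite fundamental group. Until Section 6 we assume that $\pi=\pi_1X$ is finite. Write $\pi=\rho\times\omega$, with $\rho$ a 2-group and $\omega$ of odd order, and put $\Lambda=\mathbb Z\pi$.

The algebra $H=H^*(X;\mathbb Q)$ is exterior on $r$ generators of odd degree. Let $k$ be the least of these degrees and $n$ their sum.

**(F1)** [B1, B3, BS, M] The group $\pi$ acts trivially on $H_*(\widetilde X)$. The space $X$ is a finitely dominated oriented Poincaré complex of dimension $n$, and $\pi_n^s(X_+)$ contains a class of degree one. If $r=1$, then $X$ is homotopy equivalent to $S^3$, $S^7$, $\mathbb{RP}^3$ or $\mathbb{RP}^7$.

**(F2)** [B2] For every prime $p$, each page of the mod $p$ Bockstein spectral sequence of $X$ is a Hopf algebra with exactly $r$ odd-dimensional generators. By Borel's structure theorem, its Poincaré polynomial therefore vanishes to order $r$ at $-1$. Also, $H^*(X;\mathbb Z_{(p)})/\text{torsion}$ is an exterior algebra.

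**(F3)** [L1] $H_*(\Omega\widetilde X;\mathbb Z)$ has no odd torsion. Hence $\widetilde X[\frac12]$ is $(k-1)$-connected, and its $k$-th homotopy group is free over $\mathbb Z[\frac12]$.

**(F4)** [L2, L3] Let $F$ be a noncontractible simply connected finite H-space with associative mod 2 homology. Then $H^*(F;\mathbb F_2)$ has no indecomposables of even degree. The first nonzero homotopy group of $F$ is free abelian and has degree 3 or 7.

Every admissible $\Gamma$ is, as an H-space, the 2-localization of a simply connected finite H-space $F$. Indeed, its rational cohomology is primitively generated, so it can be mixed with a product of odd spheres localized away from 2 [Z]. Thus (F4) applies to $\Gamma$ after localization.

**(F5)** [W, §2.4] Let $L'_n$ denote the oriented surgery groups allowing Whitehead torsion in $SK_1$. The kernel of the multisignature on $L'_n(\mathbb Z[\rho\times\omega])$ is the image of the corresponding kernel on $L'_n(\mathbb Z\rho)$. The latter kernel is a finite 2-group. For odd $n$, "kernel" means the whole group.

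A degree-one class $\beta\in\pi_n^s(X_+)$ is represented by a degree-one normal map $M\to X$ with $M$ stably framed. If $X$ is finite, let $\sigma(\beta)\in L_n^h(\Lambda)$ be its surgery obstruction. The degree-one classes form a coset of a finite group, so every 2-local degree-one class is the localization of an integral one.

**Definition.** $X$ is *good* if it is finite and there is a degree-one class $\beta_0\in\pi_n^s(X_+)_{(2)}$ such that $\sigma(\beta)=0$ for every degree-one $\beta$ localizing to $\beta_0$.

**In Sections 3–5 we assume $r\ge2$ and $k\equiv3\pmod4$.** In particular $n\ge6$.

## 3. Determinants and the odd primes

The use of Reidemeister torsion for finiteness questions of this kind goes back to Mislin [M]; see also [N]. We phrase it with determinant lines [KM].

A perfect complex $C$ over a commutative ring has an invertible module $\det C$. A path from $[C]$ to $0$ in the K-theory space gives a generator of $\det C$. In particular, an exact triangle
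$$W\to C\to\Sigma^{-j}W,\qquad j\text{ odd},\tag{1}$$
gives such a path and hence a generator. This construction is compatible with exact functors.

Put $\Delta(X)=\det_\Lambda C^*(X;\Lambda)$, using local coefficients. Since $\widetilde K_0(\Lambda)=\operatorname{Pic}(\Lambda)$, the space $X$ is finite exactly when $\Delta(X)$ is free.

By (F1), the complex $C^*(X;\mathbb Q\pi)$ is equivalent to $H$, placed at the trivial character. Choose $0\ne x\in H^k$ and a graded complement $W$ to $xH$. The decomposition $H=W\oplus xW$ gives, by (1), a generator
$$v\in\Delta(X)\otimes\mathbb Q.$$

**Lemma 3.1.** *The generator $v$ is independent of $W$ and $x$. At the trivial character it is, up to sign, the volume element of the monomial basis in any system of homogeneous generators of $H$.*

*Proof.* Changing $W$ changes the decomposition by an automorphism inducing the identity on $xH$ and on $H/xH$. This does not change $v$.

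Thus $v$ is a regular function of $x\in H^k\setminus\{0\}$. It is invariant under scaling, because $\chi(W)=0$. It is therefore a regular function on a projective space, and so is constant.

The second assertion is clear when $x$ is one of the generators. Let an automorphism of $H$ have determinant $d$ on indecomposables. Filtering by word length shows that its graded determinant is $d^e$, where
$$e=\sum_i(-1)^i\binom{r-1}{i-1}=0.$$
Hence all systems of generators give the same volume up to sign. ∎

**Lemma 3.2.** *Let $R=\mathbb Z[\frac12]$. Every nonzero class in $H^k$ has a nonzero rational multiple represented by a class $x\in H^k(X;R)$ for which*
$$C^*(X;R\pi)\simeq W\oplus I,$$
*where multiplication by $x$ is an equivalence $\Sigma^{-k}W\to I$. In particular, $v$ generates $\Delta(X)[\frac12]$.*

*Proof.* By (F3), we can scale the class to a member $\tilde x$ of a basis of $H^k(\widetilde X;R)$. Let $\kappa\in H^{k+1}(\pi;R)$ be its transgression in $\widetilde X\to X\to B\pi$.

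The multiplication of $X$ induces a map of these fibrations, and $\tilde x$ is primitive for degree reasons. So $\kappa$ is primitive. It is therefore the sum of the pullbacks of its restrictions to the cyclic factors of $\pi$, and inversion sends each restriction to its negative. But on the degree $k+1$ cohomology of a cyclic group, inversion acts by $(-1)^{(k+1)/2}=1$. Since 2 is invertible, $\kappa=0$. Thus $\tilde x$ extends to a class $x\in H^k(X;R)$.

After scaling by a unit of $R$, the Hurewicz theorem gives $u:S^k\to X$ with $\langle x,u\rangle=1$. Let $\mu:S^k\times X\to X$ be multiplication by $u$, and let $s$ generate $H^k(S^k)$. The formula
$$\mu^*w=1\times w+s\times\delta w$$
defines an operator $\delta$ of degree $-k$ on $C^*(X;R\pi)$, in the derived category of $R\pi$.

We have $\mu^*x=1\times x+s\times1$. Also $x^2=0$, since $k$ is odd and $\frac12\in R$. As operators in the derived category,
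$$\delta x+x\delta=1,\qquad xx=0.$$
Hence $\delta x$ and $x\delta$ are complementary idempotents. Let $W$ and $I$ be their respective images. The maps $x$ and $\delta$ are inverse equivalences between $\Sigma^{-k}W$ and $I$. The last assertion follows from (1) and Lemma 3.1. ∎

**Lemma 3.3.**

(a) *For every prime $p$, the monomial volume of $H$ generates $\det C^*(X;\mathbb Z_{(p)})$.*

(b) *If $r\ge3$ and $p$ is odd, the monomial volume of $H/xH$ generates $\det(W\otimes_{R\pi}\mathbb Z_{(p)})$, with $W$ as in Lemma 3.2.*

*Proof.* Let $C$ be either complex, and let $P_j(t)$ be the Poincaré polynomial of its $j$-th Bockstein page. In (b) this is the corresponding polynomial of $X$ divided by $1+t^k$. By (F2), in both cases $P_j$ vanishes to order at least two at $-1$.

We have $P_j-P_{j+1}=(1+t)Q_j$, where $Q_j$ counts the summands $\mathbb Z/p^j$ in $H^*(C)$ by degree, up to a shift. Therefore $Q_j(-1)=0$. The alternating sum of the lengths of the torsion groups is thus zero, and
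$$\det C=\det(H^*(C)/\text{torsion})$$
as lattices in the rational determinant line.

By (F2), $H^*(C)/\text{torsion}$ is an exterior algebra on at least two generators. In (b) it is the quotient by the generator $x$. The last computation in Lemma 3.1 finishes the proof. ∎

The complex $C^*(X;\mathbb Z_{(2)}\pi)$ is concentrated in the ring factor $\mathbb Z_{(2)}\rho$, because $\omega$ acts trivially on its cohomology. Consequently the condition
$$v\text{ generates }\Delta(X)_{(2)}\tag{2}$$
depends only on the homotopy type of $X_{(2)}$. By Lemma 3.3(a), it holds if $\rho=1$.

**Lemma 3.4.** *Condition (2) holds for*
$$Y=G\times F\times(S^7)^a\times(\mathbb{RP}^7)^b$$
*of rank at least two, where $G$ is a compact connected semisimple Lie group and $F$ is a simply connected finite H-space.*

*Proof.* Suppose first that $Y=Y'\times Y''$ is a product of finite H-spaces of positive rank, with fundamental groups $\pi'$ and $\pi''$. We may take $x\in H^k(Y';\mathbb Q)$. Then $v$ comes from a path from $[C^*(Y';\mathbb Q\pi')]$ to $0$ by tensoring with $C^*(Y'';\mathbb Q\pi'')$.

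Two such paths differ by an element of $K_1(\mathbb Q\pi')$. Its product with $[C^*(Y'';\mathbb Q\pi'')]=0\in K_0(\mathbb Q\pi'')$ vanishes. So we may use any path. There is one defined over $\mathbb Z\pi'$, because $Y'$ is finite with Euler characteristic zero. Thus $v$ generates $\Delta(Y)$.

The case $Y=F$ has $\rho=1$. It remains to consider $Y=G$.

If all simple factors have rank one, then $G=(S^3)^r/E$ with $E$ central. The shears $g_j\mapsto g_ig_j$ intertwine central translations by the elementary matrices of $GL_r(\mathbb F_2)$. Hence $G$ is diffeomorphic to a product of copies of $S^3$ and $\mathbb{RP}^3$, and the first case applies.

Otherwise, a long root in a simple factor of rank at least two gives a rationally essential subgroup $S^3\subset G$. The Gysin triangle of $G\to G/S^3$, with coefficients $\mathbb Z[\pi_1G]$, has the form (1). Rationally it is a decomposition $H=W\oplus xW$. So again $v$ generates $\Delta(Y)$. ∎

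**Proposition 3.5.** *If (2) holds, then $X$ is finite. Moreover, for every degree-one $\beta$, the obstruction $\sigma(\beta)$ is induced from an element of $L_n^h(\mathbb Z\rho)$ of 2-power order.*

*Proof.* By (2) and Lemma 3.2, $v$ generates $\Delta(X)$, so $X$ is finite. Since $\det:K_1(\Lambda)\to\Lambda^\times$ is onto, we can choose a finite model whose cellular volume is $v$, up to $\pm\pi$.

Let $d\in\Lambda^\times$ be the determinant of its Poincaré duality equivalence, computed using $v$. At nontrivial characters, $v$ is the canonical volume of an acyclic complex, so $d=\pm1$ there. At the trivial character, choose generators of $H$ whose product evaluates to 1. Duality is then a signed permutation of monomial bases, so again $d=\pm1$.

Thus $d$ has finite order, and $d\in\pm\pi$ by Higman's theorem. The duality torsion therefore lies in $SK_1$, and $\sigma(\beta)$ lifts to $L'_n(\Lambda)$.

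The multisignature of $M$ is $\operatorname{sign}(M)$ times the regular representation. This is zero because $M$ is stably framed. The multisignature of $X$ is zero because $xH$ is a Lagrangian. Now apply (F5). ∎

## 4. The Kervaire obstruction

**Proposition 4.1.** *If $X$ is simply connected and $X_{(2)}$ is homotopy equivalent to an admissible $\Gamma$, then $X$ is good.*

*Proof.* The signature obstruction vanishes as above, so we may assume $n=2m$ with $m$ odd. Throughout this proof, homology and cohomology have coefficients $\mathbb F_2$ and spectra are 2-local.

We recall Brown's quadratic function [Br]. The reduced group $\pi^s_{2m}K(\mathbb Z/2,m)$ is $\mathbb Z/2$. Its nonzero element is detected by $Sq^{m+1}$ on the fundamental class in the mapping cone. For $\alpha\in\pi^s_{2m}(T_+)$, the formula
$$q_\alpha(w)=w_*\alpha,\qquad w\in H^m(T),$$
defines a quadratic refinement of the cup product evaluated on $\alpha$.

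Let $f:M\to X$ represent $\beta$. The framing of $M$ gives a form $q_M$. On $f^*H^m(X)$ it restricts to $q_\beta$. On the orthogonal complement it is the surgery form of [B4, Ch. III], because the Umkehr map carries $\beta$ to the framed fundamental class of $M$. Therefore
$$\sigma(\beta)=\operatorname{Arf}(q_M)+\operatorname{Arf}(q_\beta).\tag{3}$$
Both terms depend only on the 2-localization of $\beta$.

Since $r\ge2$, we have $k\le m$. If $k=m$, then $n=6$ or $14$ by (F4). In these dimensions $S^m\times S^m$ has a framing of Kervaire invariant one. Adding it to $M$ if necessary makes (3) vanish.

Assume from now on that $k<m$. It suffices to find a 2-local degree-one class $\gamma$ with $\operatorname{Arf}(q_\gamma)=0$. Indeed, adding a second copy of $M$, mapped to the base point, kills the first term of (3) and leaves the second unchanged.

**Step 1: an invariant fundamental class.** Let $A=\Sigma^\infty\Gamma_+$. This is a homotopy associative ring spectrum with augmentation $\varepsilon:A\to S^0$. Choose $t:A\to S^n$ of degree one on $[X]$.

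As in [BS], the composite $A\wedge A\to A\xrightarrow{t}S^n$ is a duality pairing. This is because the product pairing of the finite connected Hopf algebra $H_*\Gamma$ into its top degree is perfect.

We write identities between maps of smash products using variables. By duality there is a unique $\gamma:S^n\to A$ with $t(\gamma c)=\varepsilon(c)$. It has degree one. Associativity gives
$$t((\gamma b)c)=t(\gamma(bc))=\varepsilon(b)\varepsilon(c),$$
and hence
$$\gamma b=\varepsilon(b)\gamma\quad\text{as maps }S^n\wedge A\to A.\tag{4}$$

By (F4), $\Gamma$ is $(k-1)$-connected and there is $u:S^k\to\Gamma$ with nonzero mod 2 Hurewicz image. We also write $u$ for its stable class and its homology class. By (4),
$$t((u\gamma)c)=t(u\gamma)\varepsilon(c).$$
Duality then gives
$$u\gamma=\gamma\circ\theta\quad\text{for some }\theta\in\pi_k^s.\tag{5}$$

**Step 2: a Lagrangian.** Let $\delta:H^j\Gamma\to H^{j-k}\Gamma$ be dual to left multiplication by $u$. It is a derivation, since $u$ is primitive. The class $u^2$ is primitive of even degree, so it vanishes by (F4). Thus $\delta^2=0$.

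Choose $x\in H^k\Gamma$ with $\delta x=1$. The identity $\delta(xw)=w+x\delta w$ shows that
$$D:=\ker\delta=\operatorname{im}\delta.$$
In particular $D^n=0$. If $|w|+|w'|=n+k$, then
$$0=\delta(ww')=\delta w\cdot w'+w\cdot\delta w'.$$
So $\delta$ is self-adjoint for the cup pairing, and $D^m=(D^m)^\perp$. It remains to prove that $q_\gamma$, which is additive on $D^m$, vanishes there.

For $b\in H_l\Gamma$, let $w\mapsto w\cdot b$ be dual to right multiplication by $b$. This commutes with $\delta$. We claim that
$$D^m\text{ is spanned by the classes }w\cdot b,\quad w\in D^{m+l},\ b\in H_l\Gamma,\ 0<l\le m.\tag{6}$$

The dual of $D$ is $H_*\Gamma/uH_*\Gamma$. Suppose $h\in H_m\Gamma$ annihilates all the classes in (6). Then $hb\in uH_*\Gamma$, and hence $(uh)b=0$, for every $b$ of positive degree. Since $m+k<n$, perfectness of the product pairing gives $uh=0$. Exactness of $\delta$ now gives $h\in uH_*\Gamma$. This proves (6).

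**Step 3: a space carrying the Lagrangian.** Let $E$ be the homotopy pushout of
$$\Gamma\xleftarrow{\ \mu\ }S^k\times\Gamma\xrightarrow{\ \mathrm{pr}\ }\Gamma,\qquad \mu(s,g)=u(s)g.$$
Let $i:\Gamma\to E$ be the inclusion of the left end. Stably there is a cofibre sequence
$$\Sigma^kA\xrightarrow{u\cdot}A\xrightarrow{i}\Sigma^\infty E_+.$$
Hence $\operatorname{im}i^*=D$, and $H^jE=0$ for $j>n+k+1$. The map $i\gamma$ is zero in cohomology, because $D^n=0$.

By (5) there is a stable map $S^n\cup_\theta e^{n+k+1}\to\Sigma^\infty E_+$ that extends $i\gamma$ and is an isomorphism on $H^{n+k+1}$. It is zero on cohomology in degrees at most $n$. Consequently
$$Sq^jz=0\quad\text{if }z\in H^*E,\ |z|\le n,\ |z|+j=n+k+1.\tag{7}$$

Homotopy associativity makes right multiplication a homotopy commutative map of the pushout diagrams. It therefore extends to a map $E\times\Gamma\to E$.

Let $C$ be the cofibre of $i\gamma:S^n\to\Sigma^\infty E_+$. By (4), this map extends further to $C\wedge A\to C$. We obtain operations $z\mapsto z\cdot b$ on $H^*C$, compatible with those on $H^*E$ and $H^*\Gamma$. Restriction $H^jC\to H^jE$ is an isomorphism for $j\ne n+1$.

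**Step 4: vanishing of the quadratic function.** Take $w$ and $b$ as in (6), and lift $w$ to $z\in H^{m+l}C$. The class $w\cdot b$ extends over the space $E$, so its classifying map induces a map from $C$ to the mapping cone defining $q_\gamma(w\cdot b)$. This map is nonzero on the class of the attached cell. It therefore suffices to show that
$$Sq^{m+1}(z\cdot b)=0\quad\text{in }H^{n+1}C.$$

Let $b_j\in H_{l-j}\Gamma$ be obtained from $b$ by the dual of the conjugate operation $\chi(Sq^j)$. The Cartan formula and the relations $\sum_j\chi(Sq^j)Sq^{e-j}=0$ for $e>0$ give
$$Sq^{m+1}(z\cdot b)=\sum_{j=0}^l(Sq^{m+1-j}z)\cdot b_j.$$
Put $d=l-j$, so that $Sq^{m+1-j}z$ has degree $n+1+d$. Every term vanishes:

- If $d=0$, then $b_j=0$ because $\chi(Sq^l)1=0$.
- If $0<d<k$, then $H_d\Gamma=0$.
- If $d=k$, then $Sq^{m+1-j}z=0$ by (7).
- If $d>k$, then $H^{n+1+d}C=0$.

Thus $q_\gamma$ vanishes on the Lagrangian $D^m$, and its Arf invariant is zero. ∎

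## 5. Transport along a 2-local equivalence

We use the localization sequence with change of K-theory [R, Ch. 3, especially §3.7], in the following form.

Let $S$ be the set of odd integers, and let $A=\Lambda$ or $\Lambda[\frac12]$. Write $L^{\mathrm{bas}}_*(S^{-1}A)$ for the L-groups of based complexes with torsion in the image of $K_1(A)$. There is an exact sequence
$$L^h_{n+1}(A)\to L^{\mathrm{bas}}_{n+1}(S^{-1}A)\to\mathcal L(A)\xrightarrow{\partial}L_n^h(A).$$
An element of $\mathcal L(A)$ is represented by an $n$-dimensional free quadratic Poincaré complex over $A$, together with a based null-cobordism over $S^{-1}A$ whose duality torsion lies in that image.

The localization theorem identifies $\mathcal L(A)$ with an L-group of perfect $S$-torsion complexes having zero class in the Grothendieck group of such complexes. The torsion categories for $\Lambda$ and $\Lambda[\frac12]$ agree. Hence
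$$\mathcal L(\Lambda)\xrightarrow{\ \cong\ }\mathcal L(\Lambda[\tfrac12]).\tag{8}$$

If $\widetilde K_0(\Lambda)=0$, every perfect $S$-torsion complex has a finite free model over both rings. In that case (8) also holds for the relative $L^h$-groups, with no bases.

**Proposition 5.1.** *Suppose $\pi$ is a 2-group, and either $r\ge3$ or $\widetilde K_0(\Lambda)=0$. Let $Y$ be a closed stably framed manifold that is an H-space with fundamental group $\pi$. If there is an equivalence $Y_{(2)}\simeq X_{(2)}$ carrying $[Y]$ to $[X]$, then $X$ is good.*

*Proof.* Use the equivalence to identify fundamental groups and rational cohomology. The lattices $\Delta(X)$ and $\Delta(Y)$ agree at 2. Away from 2 both are generated by $v$, by Lemma 3.2. Thus
$$\Delta(X)=\Delta(Y).\tag{9}$$
In particular $X$ is finite. Since $\Lambda_{(2)}$ is local, (9) also shows that the torsion of the 2-local chain equivalence lies in the image of $K_1(\Lambda)$.

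Let $\beta_0$ be the image of the framed fundamental class of $Y$. Let $M\to X$ represent a degree-one class $\beta$ localizing to $\beta_0$.

**Step 1: a relative obstruction.** The reduced stable homotopy groups of $X_{(2)}$ are 2-local. So the framed bordism classes of $M$ and $Y$ over $X_{(2)}$ differ by an element of $\pi_n^s$ of odd order. Adding such an element to $M$, mapped to a point, does not change $\sigma(\beta)$. We may therefore assume there is a framed bordism $N$ from $M$ to $Y$ over $X_{(2)}$.

The space $X_{(2)}$ is a telescope of odd power maps of $X$. By compactness, $N$ maps to a finite stage $Z_0$, and $X\to Z_0\leftarrow Y$ are 2-local equivalences. Let $Z$ be their double mapping cylinder. Then
$$(N;M,Y)\longrightarrow(Z;X,Y)$$
is a degree-one normal map. Its target is a Poincaré cobordism over $\Lambda_{(2)}$ whose ends are Poincaré over $\Lambda$.

The map is the identity on $Y$. Its quadratic kernel over $\Lambda_{(2)}$ [R, §7.7] is therefore a null-cobordism of the localized kernel of $M\to X$. Base the chains of $Z$ using those of $Y$, and give the kernel the induced basis. By (9), its duality torsion lies in the image of $K_1(\Lambda)$. We obtain
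$$\alpha\in\mathcal L(\Lambda),\qquad\partial\alpha=\sigma(\beta).$$

By (8), it suffices to show that $\alpha$ vanishes after inverting 2 in the ring. Quadratic and symmetric structures then coincide. The Umkehr maps split the chain complex of $(N;M,Y)$ as the orthogonal sum of the kernel and the chain complex of $(Z;X,Y)$.

The cobordism $N$ is Poincaré over $\Lambda[\frac12]$, so it represents zero in $\mathcal L(\Lambda[\frac12])$. We must show the same for $(Z;X,Y)$.

**Step 2: capping off the ends.** Over $\Lambda[\frac12]$, the cochain complexes of $X$ and $Y$ are concentrated in the ring factor $R=\mathbb Z[\frac12]$. Apply Lemma 3.2 to both spaces, using the same line in $H^k$. We obtain summands $I_X$ and $I_Y$ with the same rational cohomology
$$J=xH\subset H.$$

The inclusion of $I_X$ factors through multiplication by $x$, and $x^2=0$. So the cup pairing on $I_X$ is null-homotopic. Since 2 is invertible, the entire symmetric structure on $I_X$ is null-homotopic.

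Modulo any odd prime, the cohomology of $I_X$ is both the image and the kernel of multiplication by $x$. It is therefore its own orthogonal complement. Hence $I_X$ is a Lagrangian, that is, an algebraic null-cobordism of $X$ over $\Lambda[\frac12]$. It has a finite free model because its Euler characteristic over $R$ is zero. The same holds for $I_Y$.

Glue these null-cobordisms to $Z$. The class of $(Z;X,Y)$ is then the image of a closed based $(n+1)$-dimensional Poincaré complex $V$ over $\mathbb Q\pi$. Its cochain complex is the homotopy fibre product of $I_X\otimes\mathbb Q$ and $I_Y\otimes\mathbb Q$ over $H$. Mayer–Vietoris gives
$$0\to\Sigma^{-1}(H/J)\to H^*(V)\to J\to0.$$

Products of Mayer–Vietoris coboundaries vanish. The induced pairing of the left term with $J$ is, up to sign, the original perfect pairing of $H/J$ with $J$. Thus the left term is a Lagrangian, of Euler characteristic zero. Over $\mathbb Q\pi$ a Poincaré complex is equivalent to its cohomology with its pairing. Hence $V$ is null-cobordant if bases are ignored.

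If $\widetilde K_0(\Lambda)=0$, the unbased form of (8) completes the proof.

**Step 3: bases when $r\ge3$.** A basis modulo $K_1(\Lambda[\frac12])$ amounts to a free $\Lambda[\frac12]$-lattice in the determinant line. By (9), the lattice of $V$ is
$$\det I_X\otimes\det I_Y\otimes\Delta(X)[\tfrac12]^{-1}
=\det\big(C^*(X;R)/I_X\big)^{-1}\otimes\det I_Y.$$
By Lemma 3.3(b), $\det I_X=\det I_Y$ inside $\det J$. Different scalings of $x$ for $X$ and $Y$ have no effect, since $\chi(J)=0$.

Moreover, $C^*(X;R)/I_X$ is dual to $I_X$. So the lattice of $V$ is the product of a lattice on its Lagrangian and the dual lattice on the quotient. This says that the null-cobordism in Step 2 is a based one.

Hence $[V]=0$ in $L^{\mathrm{bas}}_{n+1}(\mathbb Q\pi)$. It follows that $\alpha=0$ and $\sigma(\beta)=0$. ∎

## 6. Proofs of the theorems

First note that a closed stably parallelizable manifold homotopy equivalent to an H-space of rank $r\ge2$ is parallelizable. Its Euler characteristic is zero. By Borel's theorem, its total mod 2 Betti number is a power of 2, and it is at least $2^r\ge4$. In odd dimensions its mod 2 semicharacteristic therefore vanishes. These conditions imply parallelizability [BK].

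### Proof of Theorem A

**Reduction to a model.** By [AG, Theorem 1.1], $P\simeq G^\wedge_2\times DI(4)^s$ for a compact connected Lie group $G$. The arithmetic square gives a 2-local form of $BDI(4)$ of finite type. Its loop space is admissible, so we may absorb $DI(4)^s$ into $\Gamma$.

Choose a simply connected finite H-space $F$ with $F_{(2)}\simeq\Gamma$, as in Section 2, and put
$$Y=G\times F\times(S^7)^a\times(\mathbb{RP}^7)^b.$$
Quasi-finite H-spaces with equivalent 2-completions have equivalent 2-localizations [BW]. (The self-equivalences of the completion induce an open subgroup of the automorphisms of its $\mathbb Q_2$-cohomology algebra. The algebra isomorphisms defined over $\mathbb Q$ are dense, so the equivalence can be adjusted to respect the arithmetic squares.) Thus $X_{(2)}\simeq Y_{(2)}$.

After splitting off tori, we may assume that $\pi_1X=\rho\times\omega$ is finite and $G$ is semisimple. After passing to an odd cover of $G$, we may assume $\pi_1Y=\rho$. Rank zero is trivial and rank one follows from (F1), so let $r\ge2$. By (F4), $k$ is 3 or 7. Thus Sections 3–5 apply.

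**The cover $X_1\to X$ with fundamental group $\rho$ is good.** If $Y=F$, this is Proposition 4.1.

Otherwise, the equivalence $Y_{(2)}\simeq(X_1)_{(2)}$ has some degree $\lambda\in\mathbb Z_{(2)}^\times$. We first arrange that $\lambda=1$.

If $a+b>0$, compose with odd power maps of a seven-dimensional factor and their 2-local inverses, and change orientation if needed.

If $a+b=0$, then $G\ne1$. Reglue $BG_{(2)}$ and $BG[\frac12]$ by multiplying one Eilenberg–Mac Lane factor of $BG_{\mathbb Q}$ by $\lambda^{\pm1}$. Looping gives a quasi-finite loop space $L$ with $L_{(2)}\simeq G_{(2)}$. With the appropriate exponent, its integral fundamental class corresponds to $\lambda^{-1}[G]$. Replace $G$ by $L$.

Every factor of $Y$ is now homotopy equivalent to a closed stably parallelizable manifold. For $L$ this is [BKNP]. For $F$ it follows from Proposition 4.1 and surgery, or from (F1) in rank one.

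If $r=2$, the classification of compact Lie groups shows that $\rho$ is $1$, $\mathbb Z/2$ or $(\mathbb Z/2)^2$. For these groups $\widetilde K_0(\mathbb Z\rho)=0$. Proposition 5.1 therefore applies in every case, and $X_1$ is good.

**Descent to $X$.** By Lemma 3.4, applied to the original model $Y$, condition (2) holds for $X$. So $X$ is finite, by Proposition 3.5.

The covering $X_1\to X$ is a 2-local equivalence of odd degree. Its transfer $\pi_n^s(X_+)\to\pi_n^s(X_{1+})$ is therefore a 2-local isomorphism. The transfer preserves degree. Choose a degree-one $\beta$ whose transfer localizes to the class $\beta_0$ witnessing that $X_1$ is good.

By Proposition 3.5, $\sigma(\beta)$ is induced from an element $\sigma_0\in L_n^h(\mathbb Z\rho)$ of 2-power order. Induction from $\rho$ to $\rho\times\omega$ followed by transfer is multiplication by $|\omega|$. Hence
$$|\omega|\,\sigma_0=\sigma(\operatorname{tr}\beta)=0.$$
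Since $|\omega|$ is odd, $\sigma_0=0$, and so $\sigma(\beta)=0$.

As $n\ge6$, surgery produces a closed smooth stably parallelizable manifold homotopy equivalent to $X$. It is parallelizable by the remark at the start of this section. Multiplying by the torus that was split off completes the proof. ∎

### Proof of Theorem B

As before, we may assume that $\pi$ is finite and $r\ge2$. Now $\rho=1$, so (2) holds by Lemma 3.3(a).

Proposition 3.5 shows that $X$ is finite and that $\sigma(\beta)$ comes from the torsion of $L_n(\mathbb Z)$. If $n\not\equiv2\pmod4$, this torsion is zero, and surgery gives a smooth parallelizable manifold.

If $n\equiv2\pmod4$, take the connected sum with the PL Kervaire normal map if necessary. This kills the obstruction, and PL surgery gives the required manifold. ∎

## References

[AG] K. K. S. Andersen and J. Grodal, *The classification of 2-compact groups*, J. Amer. Math. Soc. 22 (2009).

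[BKNP] T. Bauer, N. Kitchloo, D. Notbohm and E. K. Pedersen, *Finite loop spaces are manifolds*, Acta Math. 192 (2004), 5–31.

[BW] V. Belfi and C. Wilkerson, *Some examples in the theory of P-completions*, Indiana Univ. Math. J. 25 (1976).

[BK] G. Bredon and A. Kosinski, *Vector fields on π-manifolds*, Ann. of Math. 84 (1966).

[B1] W. Browder, *Torsion in H-spaces*, Ann. of Math. 74 (1961), 24–51.

[B2] W. Browder, *On differential Hopf algebras*, Trans. Amer. Math. Soc. 107 (1963), 153–176.

[B3] W. Browder, *Higher torsion in H-spaces*, Trans. Amer. Math. Soc. 108 (1963), 353–375.

[B4] W. Browder, *Surgery on Simply-Connected Manifolds*, Springer, 1972.

[BS] W. Browder and E. Spanier, *H-spaces and duality*, Pacific J. Math. 12 (1962).

[Br] E. H. Brown, *Generalizations of the Kervaire invariant*, Ann. of Math. 95 (1972).

[CW] S. Cappell and S. Weinberger, *Which H-spaces are manifolds? I*, Topology 27 (1988).

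[KN] N. Kitchloo and D. Notbohm, *Quasi finite loop spaces are manifolds*, arXiv preprint, 2002.

[KM] F. Knudsen and D. Mumford, *The projectivity of the moduli space of stable curves I*, Math. Scand. 39 (1976).

[L1] J. P. Lin, *Torsion in H-spaces II*, Ann. of Math. 107 (1978).

[L2] J. P. Lin, *Two torsion and the loop space conjecture*, Ann. of Math. 115 (1982).

[L3] J. P. Lin, *The first homotopy group of a finite H-space*, J. Pure Appl. Algebra 90 (1993).

[M] G. Mislin, *Finitely dominated nilpotent spaces*, Ann. of Math. 103 (1976).

[N] D. Notbohm, *The finiteness obstruction for loop spaces*, Comment. Math. Helv. 74 (1999).

[P1] E. K. Pedersen, *Smoothing H-spaces*, Math. Scand. 43 (1978).

[P2] E. K. Pedersen, *Wall's finiteness obstruction*, arXiv:1707.07960.

[R] A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Princeton University Press, 1981.

[W] C. T. C. Wall, *Classification of Hermitian forms VI: Group rings*, Ann. of Math. 103 (1976), 1–80.

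[Z] A. Zabrodsky, *Hopf Spaces*, North-Holland, 1976.
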